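\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{typearea}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rf}{\mathrm{ref}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
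\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Wegner estimate without monotonicity]{Wegner estimate for Landau Hamiltonians with random displacements or non-monotone breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Wegner estimate for Landau Hamiltonians whose impurities are randomly displaced or randomly dilated.
No monotonicity in the random parameters, no smoothness and no symmetry is assumed, and the field strength and the coupling constant are arbitrary.
The estimate is linear in the volume.
It holds at all energies, except that for displacements the countable spectrum of the one-impurity operator is excluded.
As a consequence, the integrated density of states has the modulus of continuity $\exp(-\lvert\log\epsilon\rvert^\gamma)$ at these energies.
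\end{abstract}

\maketitle

\section{Introduction}

A Wegner estimate says that a random operator in a large box is unlikely to have an eigenvalue very close to a given energy.
It controls the small denominators of the multi-scale analysis, and it yields continuity of the integrated density of states (IDS).
Almost all proofs look for a direction in the space of random parameters along which the eigenvalues increase.
For disorder of geometric origin there is in general no such direction.

In this article we prove a Wegner estimate, Theorem~\ref{thm:Wegner}, for two models of this kind,
\begin{equation}\label{eq:models}
 H_B+\lambda\sum_{j\in\ZZ^2}u(x-j-\omega_j)
 \qquad\text{and}\qquad
 H_B+\lambda\sum_{j\in\ZZ^2}u\Big(\frac{x-j}{\omega_j}\Big),
\end{equation}
where $H_B$ is the Landau Hamiltonian.
The first is the \emph{random displacement model}, the second the \emph{random breather model}.
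T\"aufer and Veseli\'c \cite{TV} treated the second model under two restrictions: $\lambda$ is small, and $t\mapsto u(x/t)$ is differentiable and increasing.
We need neither of them.
The first model is never monotone, since a displacement does not change the integral of the potential.
The price for this generality is a modulus of continuity which is weaker than the H\"older bound of \cite{TV}.
It is still stronger than every power of $1/\lvert\log\epsilon\rvert$, and this is what the multi-scale analysis requires.

Let us explain the difficulty and the method.
Both models depend analytically on $\omega$ after a change of variables, and one would like to apply Cartan's lemma to a determinant, as proposed by Bourgain \cite{Bo}.
If all variables in a box are used, the loss is a power of the volume in the exponent.
If only the variables in a small square $Q$ are used, the rest of the sample acts as an unknown boundary condition.
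In the continuum it can produce arbitrarily many resonances in $Q$, so that there is no bound on the degree of the determinant.
In the bulk of the spectrum one cannot appeal to localization to limit their number.

We measure the resonances seen from $Q$ by the weight
\[
 w(Q)=\tfrac12\Tr\log\big(1+(\chi_Q(H-E)^{-1}\chi_Q)^2\big)
\]
and show that, with high probability, $w(Q)$ is controlled by the area of $Q$ and the increment $w(Q^+)-w(Q)$, where $Q^+$ is a slightly larger square.
This is a hole-filling inequality, as in Widman's method \cite{Wi} in elliptic regularity, and it can be iterated from the size of the sample down to a fixed scale.
By Cartan's lemma it suffices to prove the inequality for \emph{one} configuration in $Q$, and this configuration may lie far outside the support of the probability measure.
For displacements we rearrange the impurities into sparse concentric rings.
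The Gaussian decay of the Landau Green function allows us to place each ring so that it removes a fixed fraction of the resonances which reach it from outside.
For breathers we shrink the impurities and count a spectral flow.

We now summarize earlier results.
For Landau Hamiltonians with monotone alloy-type potentials, Wegner estimates at all energies are proved in \cite{CHKR,CHK}; see \cite{PT} for the sharp unique continuation principle in this setting.
Breather potentials go back to \cite{CHM,CHN}.
The Wegner estimates in \cite{CHN,NTTV,TV} all assume monotonicity, and \cite{SV} contains a survey.
For the displacement model without magnetic field, Wegner estimates are known in a semiclassical regime \cite{Kl}, near band edges for small displacements in a generic periodic background \cite{GK}, and near the bottom of the spectrum for smooth, reflection symmetric $u$ \cite{KLNS}.
In each case some monotonicity is recovered in a special energy region.
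We know of no earlier Wegner estimate for a displacement model which holds throughout the bulk of the spectrum.
Other non-monotone continuum models are treated by vector field methods in \cite{HK,EH}, and non-monotone lattice models by complex analytic methods in \cite{Bo,Kr,ESS}.

The results are stated in Section~\ref{sec:results}.
Section~\ref{sec:ucp} contains a unique continuation principle and its consequences for $w$, and Section~\ref{sec:analytic} the complex analysis.
The special configurations are constructed in Section~\ref{sec:config}, and the proof is completed in Section~\ref{sec:proof}.

\section{Notation and main result}\label{sec:results}

Let $\Lambda_L(x)=x+(-L/2,L/2)^2$ and $\Lambda_L=\Lambda_L(0)$.
We write $\chi_Z$ for the indicator function of $Z$ and $\|\psi\|_Z=\|\chi_Z\psi\|$.
For a compact operator $T$, $\|T\|_p$ is the Schatten norm and $n(T,y)$ is the number of singular values larger than $y$.

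Let $B>0$, $A(x)=(B/2)(x_2,-x_1)$, $\Pi=-i\nabla-A$ and $H_B=\Pi^2$.
For $BL^2\in2\pi\NN$ let $H_{B,L}$ be the restriction of $H_B$ to $\Lambda_L$ with magnetic periodic boundary conditions, regarded as an operator on the torus $\TT=\RR^2/L\ZZ^2$; see \cite[Section~5]{GKS}.
Its spectrum consists of the Landau levels $B(2n-1)$, $n\in\NN$.

Let $\lambda>0$ and let $u\colon\RR^2\to\RR$ be bounded and measurable.
Let $\omega_j$, $j\in\ZZ^2$, be i.i.d.\ random variables with a bounded density $\nu$.
We consider two models.
\begin{enumerate}
\item[(D)] \emph{Displacements.}
Here $u_t(x)=u(x-t)$ and $\omega_j\in[-t_0,t_0]^2$.
The function $u$ vanishes outside a non-empty open set $O\subset\Lambda_\varrho$, where $\varrho+2t_0<1$.
There is a compact set $O_0\subset O$ such that $u$, or $-u$, has a positive lower bound on every compact subset of $O\setminus O_0$.
\item[(Br)] \emph{Breathers.}
Here $u_t(x)=u(x/t)$ and $\omega_j\in[\omega_-,\omega_+]\subset(0,1/2)$.
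The function $u$ is non-negative, vanishes outside $[-1,1]^2$, and satisfies $u\ge c_u>0$ on some annulus $\mathfrak a=\{r_1<|x|<r_2\}$, $0<r_1<r_2$.
\end{enumerate}
A \emph{site} is a point $j\in\ZZ^2$ with $\Lambda_1(j)\subset\Lambda_L$.
We put
\[
 H_{B,L}^\omega=H_{B,L}+\lambda\sum_{\text{sites }j}u_{\omega_j}(\cdot-j).
\]

\begin{theorem}[Wegner estimate]\label{thm:Wegner}
Let $B,\lambda>0$ and let $J\subset\RR$ be a compact interval.
Assume either {\rm(D)} and $J\cap\sigma(H_B+\lambda u)=\emptyset$, or {\rm(Br)}.
Then there are $C$ and $L_0$ such that for all $L\ge L_0$ with $BL^2\in2\pi\NN$ and all intervals $I\subset J$ with $0<|I|<1$,
\[
 \EE\big[\Tr\chi_I(H_{B,L}^\omega)\big]\le C\,\exp\big(-\big\lvert\log|I|\big\rvert^{\gamma}\big)\,L^2,\qquad\gamma=\frac1{200}.
\]
\end{theorem}

We have not tried to optimize $\gamma$.
The measures $I\mapsto L^{-2}\EE\Tr\chi_I(H^\omega_{B,L})$ converge vaguely to the density of states measure of the corresponding operator in \eqref{eq:models}.
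Hence its IDS $\mathcal N$ inherits the bound.

\begin{corollary}\label{cor:IDS}
Under the assumptions of Theorem~\ref{thm:Wegner},
\[
 \mathcal N(E)-\mathcal N(E-\epsilon)\le C\exp(-\lvert\log\epsilon\rvert^\gamma)\qquad\text{for } E\in J,\ 0<\epsilon<1 .
\]
\end{corollary}

\begin{remark}
Condition (D) only asks that $u$ has one sign near the boundary of its support.
It holds for every continuous $u\neq0$ of one sign and for indicator functions of open sets, as long as they vanish outside $\Lambda_\varrho$.
The excluded set $\sigma(H_B+\lambda u)$ is countable and accumulates only at Landau levels.
Condition (Br) holds for every suitably supported $u\ge0$ which is bounded below near the origin.
This includes the two examples in \cite{TV}, the indicator function of a disc or a square, and profiles with arbitrary oscillations.
Ring-shaped impurities are allowed as well.

For all $\Theta,q>0$, all $E\in J$ and large $L$, the theorem gives
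\[
 \PP\big(\dist(E,\sigma(H^\omega_{B,L}))\le\euler^{-L^\Theta}\big)\le L^{-q}.
\]
This is the form of the Wegner hypothesis in the multi-scale analysis, see \cite{DS}.
\end{remark}

\section{Unique continuation principle}\label{sec:ucp}

Fix a compact interval $J'$ which contains $J$ in its interior and satisfies the same assumption, and let $E\in J'$.
A \emph{potential} is a real function $V$ with $|V|\le\lambda\|u\|_\infty$, and $H=H_{B,L}+V$.
Constants $C,c>0$ may depend on $B$, $\lambda$, $u$, $\nu$ and $J'$, but not on $E$, $V$, $L$ or the scale $R$ below.
We use Caccioppoli's inequality without further mention: if $Z'$ is the $\delta$-neighbourhood of $Z$, then
\[
 \|\Pi\psi\|_Z\le C_\delta\big(\|\psi\|_{Z'}+\|(H-E)\psi\|_{Z'}\big).
\]

For $R\le L$ let $Q=Q_R$ be the open square in $\TT$ of side $2R$ with a fixed centre, and $Q_R=\TT$ if $2R>L$.
Unless stated otherwise, $R$ is large.
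We put
\[
 Q^+=Q_{R+R^{9/10}},\qquad Q^-=\{x\in Q:\dist(x,\TT\setminus Q)>1\},\qquad\chi=\chi_Q,\qquad\chi^+=\chi_{Q^+}.
\]
The diamagnetic inequality gives
\begin{equation}\label{eq:HS}
 \|\chi(H_{B,L}+1)^{-1}\|_2^2\le CR^2 .
\end{equation}

We start with a Carleman estimate.
Its proof is the usual $\bar\partial$-argument, cf.~\cite{DF}.

\begin{lemma}\label{lem:Carleman}
There is $\beta>0$ such that for all $\alpha\ge0$ the function $\varphi(x)=\beta|x-x_0|^2-\alpha\log|x-x_0|$ satisfies
\[
 \|\euler^\varphi\psi\|\le\|\euler^\varphi(H_B+V-E)\psi\|
\]
for all $\psi\in H^2(\RR^2)$ with compact support.
If $\alpha>0$, the support must not contain $x_0$.
\end{lemma}

\begin{proof}
Let $D_\pm=\euler^\varphi(\Pi_1\pm i\Pi_2)\euler^{-\varphi}$.
Then $[D_\pm^*,D_\pm]\ge2\Delta\varphi-2B=8\beta-2B$ away from $x_0$, so $\|D_\pm\phi\|^2\ge(8\beta-2B)\|\phi\|^2$.
The product $(\Pi_1-i\Pi_2)(\Pi_1+i\Pi_2)$ differs from $H_B$ by a constant of modulus $B$.
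It suffices to take $8\beta\ge3B+\|V-E\|_\infty+1$.
\end{proof}

\begin{definition}
Let $1\le r\le R^{9/10}/10$.
A set $Z\subset Q$ is \emph{$r$-dense} if every point of $Q$ is within distance $r$ of the centre of a disc of radius $\delta_0$ contained in $Z$.
Here $\delta_0\in(0,1)$ is fixed, and constants may depend on it.
\end{definition}

\begin{lemma}\label{lem:ucp}
Let $Z$ be $r$-dense and $N\ge r^2$.
Then for all $\psi$ in the domain of $H$,
\[
 \|\psi\|_Q\le(2r)^{CN}\big(\|\psi\|_Z+\|(H-E)\psi\|_{Q^+}\big)+\euler^{-2N}\|\psi\|_{Q^+}.
\]
\end{lemma}

\begin{proof}
Let $x_0$ be one of the centres, and lift $\psi$ to $\RR^2$.
Write $\|\cdot\|_{(\rho)}$ for the norm on the disc of radius $\rho$ around $x_0$.
Apply Lemma~\ref{lem:Carleman} to $\theta\psi$, where $\theta=1$ for $\delta_0/2\le|x-x_0|\le6r$ and $\theta$ is supported in $\delta_0/4\le|x-x_0|\le7r$.
This gives
\[
 \|\psi\|_{(2r)}\le\euler^{Cr^2}\Big((8r/\delta_0)^\alpha\big(\|\psi\|_{(\delta_0)}+\|(H-E)\psi\|_{(8r)}\big)+3^{-\alpha}\|\psi\|_{(8r)}\Big).
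\]
Take for $\alpha$ a large multiple of $N$, and sum the squares over a maximal $r$-separated family of centres.
\end{proof}

For $b\ge1$ let $G^b=(H-E-ib\chi)^{-1}$.
This inverse exists, because an element of the kernel vanishes on $Q$ and hence everywhere.
Taking imaginary parts shows that $\|\chi G^b\chi\|\le1/b$.
If $E\notin\sigma(H)$, we define
\[
 G=(H-E)^{-1},\qquad X=\chi G\chi,\qquad w=w(Q)=\tfrac12\Tr\log(1+X^2),\qquad w'=w(Q^+)-w(Q).
\]
Then $G^b\chi=G\chi(1-ibX)^{-1}$.
We call $w$ the \emph{weight} and $w'$ the \emph{increment}.
The weight increases with $Q$, since compressions decrease singular values.

\begin{lemma}\label{lem:weight}
Let $E\notin\sigma(H)$.
\begin{enumerate}[\rm(a)]
\item For $N>0$ we have $n\big((\chi^+-\chi)G^1\chi,\euler^N\big)\le w'/N$.
\item We have $\Tr X^2(1+X^2)^{-1}\le C(w'+R^2)$.
\item If $V$ is changed only in $Q^-$, and $E$ is again not an eigenvalue, then $w'$ changes by at most $CR^2$.
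\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T=(\chi^+-\chi)G\chi$.
The singular values of $\chi^+G\chi$ are at most those of $\chi^+G\chi^+$.
Hence
\[
 \euler^{2w(Q^+)}\ge\det(1+X^2+T^*T)=\euler^{2w(Q)}\det\big(1+|T(1-iX)^{-1}|^2\big),
\]
and $T(1-iX)^{-1}=(\chi^+-\chi)G^1\chi$.

(b) The trace equals $\|\chi G^1\chi\|_2^2$.
By (a), $\psi=G^1\chi g$ satisfies $\|\psi\|_{Q^+}\le C\|g\|$ for $g$ in a subspace of codimension at most $w'$.
Let $\theta$ be a cutoff function which is $1$ on $Q$ and supported in its $1$-neighbourhood.
On the subspace we have $\|(H_{B,L}+1)\theta\psi\|\le C\|g\|$, so by \eqref{eq:HS} it contributes at most $CR^2$.
Its orthogonal complement contributes at most $w'$.

(c) Let $W$ be the change, and consider $V+\sigma W$ for $0\le\sigma\le1$.
By the analytic Fredholm theorem, $E$ is an eigenvalue for only finitely many $\sigma$.
For all other $\sigma$,
\[
 \frac{d}{d\sigma}w(Q)=-\operatorname{Im}\Tr\big(WG\chi(1-iX)^{-1}\chi G\big)=\operatorname{Re}\Tr W(G^1-G).
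\]
Thus $dw'/d\sigma=\operatorname{Re}\Tr WT$, where now $T=(H-E-i\chi^+)^{-1}-G^1$.
We have $\|\chi T\chi\|\le2$.
The ranges of $T$ and $T^*$ consist of functions which solve $(H-E\mp i)\psi=0$ in $Q$.
For a cutoff function $\theta$ between $Q^-$ and $Q$ it follows that
\[
 \theta T\theta=(H_{B,L}+1)^{-1}\chi\,T'\chi(H_{B,L}+1)^{-1},\qquad\|T'\|\le C.
\]
By \eqref{eq:HS}, $|dw'/d\sigma|\le CR^2$.
Finally, $\euler^{-2w(Q)}=\det(1-|\chi G^1\chi|^2)$ is real analytic in $\sigma$, and the same is true for $Q^+$.
So $\euler^{2w'}$ is meromorphic with bounded logarithmic derivative, and $w'$ does not jump at the exceptional values of $\sigma$.
\end{proof}

Large eigenvalues of $X$ give rise to approximate solutions.
Let $\cL_y=\Ran\chi_{(y,\infty)}(|X|)$.
For $v\in\cL_y$ put $\psi=-iG^1\chi v$.
Then $\chi\psi=v-(1-iX)^{-1}v$ and $(H-E)\psi=-i(1-iX)^{-1}v$.
Together with Lemma~\ref{lem:weight}(a) this yields
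\begin{equation}\label{eq:extension}
 \|\chi\psi-v\|\le\frac{\|v\|}y,\qquad\|(H-E)\psi\|\le\frac{\|v\|}y,\qquad\|\psi\|_{Q^+}\le2\euler^N\|v\|
\end{equation}
for all $v$ in a subspace of $\cL_y$ of codimension at most $w'/N$.
The next lemma says that the weight is controlled by the increment if few resonances are seen from dense sets.

\begin{lemma}\label{lem:count}
Let $E\notin\sigma(H)$, $w'\le R^3$ and $N_0\ge3$, and let $C_0$ be a constant.
Suppose that for every $N\ge N_0$ there are $r$-dense sets $Z_+$ and $Z_-$, with $r^2\le N$, such that $\pm\chi_{Z_\pm}G\chi_{Z_\pm}$ has at most $R^2/N$ eigenvalues above $C_0$.
Then
\[
 w\le CN_0(\log R)^2(w'+R^2).
\]
\end{lemma}

\begin{proof}
Fix $N\ge N_0$ and let $y=16(2r)^{CN}$, with $C$ from Lemma~\ref{lem:ucp}.
That lemma and \eqref{eq:extension} give $\|v\|_{Z_+}\ge\|v\|/y$ on a subspace of $\cL_y$ of codimension at most $w'/N$.
Let $P$ be the projection onto $\cL_y$.
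By the singular value decomposition of $P\chi_{Z_+}$, there is a linear map $v\mapsto g\in L^2(Z_+)$ with $Pg=v$ and $\|g\|\le y\|v\|$, defined on a subspace of $\cL_y$ of codimension at most $w'/N$.

Let $y_1=y^2(y+C_0)$.
If $v\ne0$ lies in this subspace and in $\Ran\chi_{(y_1,\infty)}(X)$, then
\[
 \langle g,Xg\rangle>y_1\|v\|^2-y\|g\|^2\ge C_0\|g\|^2 .
\]
Hence $X$ has at most $(R^2+w')/N$ eigenvalues above $y_1$.
The same argument applies to $-X$ and $Z_-$.
With $M=2(w'+R^2)$ we obtain $n(X,R^{CN})\le M/N$, and this integer vanishes for $N>M$.

Now write $w=\int_0^\infty n(X,y)\,y(1+y^2)^{-1}dy$.
By Lemma~\ref{lem:weight}(b), the range $y\le R^{CN_0}$ contributes at most $CN_0M\log R$.
The rest contributes at most $C\log R\int_1^M(M/N)\,dN$.
\end{proof}

\section{Analytic dependence on the impurities}\label{sec:analytic}

Fix $\ell\ge1$ and $b=\ell^2$.
For a potential $V$ let
\[
 Y=ib\,\chi G^b\chi,\qquad f(V)={\det}_2(1+Y).
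\]
Recall that the regularized determinant is holomorphic on the Hilbert--Schmidt class, and that $\log|{\det}_2(1+Y)|\le\|Y\|_2^2/2$.
If $E\notin\sigma(H)$, then $1+Y=(1-ibX)^{-1}$, and therefore
\begin{equation}\label{eq:f}
 \log|f(V)|=\|Y\|_2^2-\tfrac12\Tr\log(1+b^2X^2),\qquad\|Y\|_2^2\le2b^2w .
\end{equation}
We move the impurities by a change of variables, as in Hunziker's distortion analyticity \cite{Hu}.
The point of the next lemma is that the domain of analyticity does not depend on the potential outside $Q$.

\begin{lemma}\label{lem:det}
There are $\delta,C>0$, independent of $\ell$, with the following property.
Let $V_*$ be a potential with weight $w_*$, and put $M=Cb^2(w_*+R^2)$ and $F=\euler^{-M}f$.
Then $-\log|F(V_*)|\le2M$, and for every potential $V$ which equals $V_*$ outside $Q^-$ the following holds.
\begin{enumerate}[\rm(a)]
\item If $E\notin\sigma(H)$, the weight of $V$ is at most $-\log|F(V)|$.
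\item Consider a finite-dimensional space of real Lipschitz vector fields which vanish outside a disjoint union of open squares in $Q^-\cap\Lambda_L$ of side at most $\ell$.
Then $\xi\mapsto F(V\circ(\mathrm{id}+\xi)^{-1})$ extends holomorphically to the set $\{\Lip\xi<\delta\}$ in the complexification, and $|F|\le1$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD\phi=\chi_{Q^-}(\Pi\phi,\sqrt b\,\phi)$ and $S=(H_{B,L}+b)^{1/2}$, so that $\|\cD S^{-1}\|\le1$.
For a cutoff function $\theta$ between $Q^-$ and $Q$ we have
\[
 S^2\theta G^b=\theta+T\chi G^b,\qquad T=(b+ib+E-V)\theta+[H_{B,L},\theta].
\]
Here $\|T\chi G^b\chi\|\le C$ and $\|S^{-1}T\|\le C\sqrt b$.
The first bound shows that $\theta G^b\chi$ is the product of $S^{-2}\chi$ and an operator of norm at most $C$.
With \eqref{eq:HS} we get
\begin{equation}\label{eq:DG}
 \|\cD G^b\chi\|\le Cb^{-1/2},\qquad\|\cD G^b\chi\|_4^2\le CR,\qquad\|\chi_{Q^-}G^b\chi\|_2\le CR,
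\end{equation}
and the same for $(G^b)^*$.
The second bound then gives $\|\cD G^b\cD^*\|\le C$.
By the resolvent identity and \eqref{eq:DG}, the operators $Y$ for $V$ and for $V_*$ differ by at most $CR$ in Hilbert--Schmidt norm.
Hence $\|Y\|_2^2\le Cb^2(w_*+R^2)$.
Now (a) and the bound on $F(V_*)$ follow from \eqref{eq:f}.

For (b), let $\xi$ first be real, and put $\Phi=\mathrm{id}+\xi$ and $\cJ=\det D\Phi$.
Since $A$ is linear and antisymmetric,
\[
 D\Phi^{\top}(A\circ\Phi)=A+\nabla(\xi\cdot A)+\alpha,\qquad\alpha=(2+D\xi^\top)A(\xi),\qquad|\alpha|\le C\sqrt b\,\Lip\xi .
\]
We substitute $\Phi$ in the form of $H_{B,L}+V\circ\Phi^{-1}-E-ib\chi$ and remove the gradient by a gauge transformation.
As $\Phi(Q)=Q$, the result is
\[
 a_\xi[\phi]=\int\cJ\,(D\Phi^\top D\Phi)^{-1}(\Pi\phi-\alpha\phi)\cdot(\overline{\Pi\phi}-\alpha\bar\phi)+\cJ\,(V-E-ib\chi)|\phi|^2 .
\]
The operator $Y$ of the moved potential is unitarily equivalent to $Y_\xi=ib\,\cJ^{1/2}\chi a_\xi^{-1}\chi\cJ^{1/2}$.

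These formulas are holomorphic in $\xi$.
We have $a_\xi=a_0+\cD^*N_\xi\cD$ with a matrix valued function satisfying $\|N_\xi\|_\infty\le C\Lip\xi$.
For $\Lip\xi<\delta$,
\[
 a_\xi^{-1}=G^b-G^b\cD^*N_\xi(1+\cD G^b\cD^*N_\xi)^{-1}\cD G^b .
\]
By \eqref{eq:DG}, $Y_\xi$ is holomorphic in the Hilbert--Schmidt class and $\|Y_\xi\|_2\le C(\|Y\|_2+bR)$.
This proves (b).
\end{proof}

We use Cartan's lemma in the following standard form, cf.~\cite[Lecture~11]{Le}.
Let $F\not\equiv0$ be holomorphic with $|F|\le1$ in a fixed complex neighbourhood of $[0,1]$.
Put $g=-\log|F|$ and $m=\min_{[0,1]}g$.
By the inequalities of Jensen and Harnack, on $[0,1]$ we have $g=h-\sum_i\log|x-z_i|$, with at most $Cm$ terms and $\|h\|_{C^1}\le Cm$.
Consequently, for $s\ge1$ and $0<\epsilon<1$,
\begin{equation}\label{eq:Cartan}
 |\{x\in[0,1]:g(x)>Cms\}|\le\euler^{-s},\qquad\|g(\cdot+\epsilon)-g\|_{L^2(0,1-\epsilon)}\le Cm\sqrt\epsilon .
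\end{equation}
For Lebesgue measure there are versions in many variables with a mild dependence on the dimension \cite{NSV,Bo}.
We need one for a bounded density which avoids the factor $\|\nu\|_\infty^n$.

\begin{lemma}\label{lem:Cartan}
Let $\cT$ be a compact interval or square, and let $t_1,\dots,t_n\in\cT$ be independent with a bounded density $\nu$.
Let $F$ be holomorphic with $|F|\le1$ in a complex neighbourhood of $\cT^n$ of fixed radius in the maximum norm.
Assume that $g=-\log|F|$ satisfies $\min_{\cT^n}g\le M$.
Then
\[
 \PP(g>CMp^3)\le\euler^{-p}\qquad\text{for } p\ge2+\log n,
\]
where $C$ does not depend on $n$.
\end{lemma}

\begin{proof}
Let $\mathfrak q\subset\cT^n$ be a cube.
Apply \eqref{eq:Cartan} on the segments which join a minimum point of $g|_{\mathfrak q}$ to $\partial\mathfrak q$, and use polar coordinates.
The set where $g>Cs\min_{\mathfrak q}g$ has relative measure at most $2n\euler^{-s}$.
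Thus, for normalized Lebesgue measure,
\begin{equation}\label{eq:rays}
 \|g\|_{L^p(\mathfrak q)}\le C(p+\log n)\min_{\mathfrak q}g .
\end{equation}
Divide $\cT$ into equal intervals or squares of side $\epsilon$, and let the subscript $\epsilon$ denote averaging over them.
Let $\mathfrak q$ be a product of $n$ such pieces.
By \eqref{eq:Cartan} on the segment from a global minimum point of $g$ to the centre of $\mathfrak q$, we have $\min_{\mathfrak q}g\le CM\log(1/\epsilon)$.
So the $L^p$ norm of $g$ with respect to $\nu_\epsilon^{\otimes n}$ is at most $CMp\log(1/\epsilon)$.

We now replace $\nu_\epsilon$ by $\nu$, one variable at a time.
Fix the other variables and let $m=\min_\cT g$.
By \eqref{eq:rays} with $n=1$, $\|g\|_{L^{2p}(\cT)}\le Cpm$.
The second bound in \eqref{eq:Cartan}, applied on lines parallel to the axes, gives
$\|g-g_\epsilon\|_{L^2(\cT)}\le C\sqrt\epsilon\,\|g\|_{L^2(\cT)}\le Cm\sqrt\epsilon$.
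Since $\int(g_\epsilon)^p(\nu-\nu_\epsilon)=0$, the Cauchy--Schwarz inequality yields
\[
 \Big|\int g^p(\nu-\nu_\epsilon)\Big|\le\sqrt\epsilon\,(Cp)^pm^p\le\sqrt\epsilon\,(Cp)^p\int g^p\nu_\epsilon .
\]
We can choose $\epsilon$ with $\sqrt\epsilon\,(Cp)^p\le1/n$ and $\log(1/\epsilon)\le C'p^2$.
Then the $n$ replacements cost a factor of at most $\euler$.
Markov's inequality finishes the proof.
\end{proof}

\section{Configurations with few resonances}\label{sec:config}

For each model we specify below a set $\cS$ of \emph{active} sites, whose cells $\Lambda_1(j)$ lie in $Q^-$, and a compact square or interval $\cT\supset\supp\nu$ which does not depend on $R$.
The variables $\omega_j$ with $j\notin\cS$ are frozen.
Let $w_0'$ be the increment when the active impurities are removed.
By Lemma~\ref{lem:weight}(c), any other filling of the active cells has increment $w'_0+O(R^2)$.

The proofs use the resolvents of finitely many auxiliary operators, taken from a finite list which depends on the frozen variables but not on $E$.
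We call $E$ \emph{generic} if it is not an eigenvalue of any of them.

\begin{proposition}\label{prop:config}
Let $E\in J'$ be generic and $w_0'\le R^{5/2}$.
Then there is a function $F$, holomorphic with $|F|\le1$ in a neighbourhood of $\cT^\cS$ of fixed radius, such that
\[
 \min_{\cT^\cS}\,(-\log|F|)\le(\log R)^C(w_0'+R^2),
\]
and $w\le-\log|F(t)|$ for every $t=(\omega_j)_{j\in\cS}\in\cT^\cS$ with $E\notin\sigma(H^\omega_{B,L})$.
\end{proposition}

In both models $F$ is the function of Lemma~\ref{lem:det}, for a suitable $V_*$.
Indeed, let $\theta\in C_c^\infty(\Lambda_1)$ equal $1$ on the supports of all $u_t$, $t\in\cT$.
The vector fields
\[
 \sum_{j\in\cS}z_j\,\theta(x-j)\quad\text{in case (D)},\qquad\sum_{j\in\cS}\frac{z_j}{t_j}\,\theta(x-j)(x-j)\quad\text{in case (Br)}
\]
carry the potential with parameters $t$ to the one with parameters $t+z$.
The local extensions given by Lemma~\ref{lem:det}(b) agree at real points, so they define one holomorphic function near $\cT^\cS$.
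It remains to find $V_*$ and to bound the minimum.

\subsection{Proof of Proposition~\ref{prop:config} for displacements}

Let $\cT=[-t_0,t_0]^2$.
We absorb $\lambda$ into $u$.
In this subsection $|x|$ is the maximum norm.

\smallskip
\emph{Step 1: Rooms and rings.}
We use large constants $s$, $q\in\NN$ and $C_*$, chosen in this order.
Put $m_*=\lceil C_*\log R\rceil$ and $n_*=qm_*+2$.
Let $\ell$ be the least odd integer with $\ell':=(\ell-1)/2\ge2sn_*/(1-\varrho)$, so that $\ell\le C\log R$.
A \emph{room} is a square $\Lambda_\ell(z)\subset Q^-\cap\Lambda_L$ with $z\in\ell\ZZ^2$.
The active sites are the sites in the rooms.
We perform the same construction in every room, and we describe it for $z=0$.

Let $h(r)=sr$ on $[0,n_*]$, let $h(\ell')=\ell'$, and let $h$ be affine on $[n_*,\ell']$.
Then $h'\ge(1+\varrho)/2$, and $h(r)/r$ is non-increasing.
We move the impurity of the site $j$ to the point $\Psi(j)=h(|j|)\,j/|j|$, with $\Psi(0)=0$.
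The impurities with $|j|\le n_*$ then form a lattice of spacing $s$, and we call them \emph{sparse}.
For $1\le m\le m_*$, those with $|j|=qm$ form the $m$-th \emph{ring}.
The $m$-th ring is shifted further by a vector $a_m$ with $|a_m|\le3s/5$, the same in all rooms.
This defines $V_*$, once the $a_m$ have been chosen.
For $0\le m\le m_*$ let $Z_m$ be the union over all rooms of the squares $\{|x-z|<(qm+1)s\}$.

We insert the rings from the outside to the inside.
Let $H_m$ be the operator in which the rings $1,\dots,m$ are still absent.
Let $H^\rf_m$ be obtained from $H_m$ by deleting all impurities on $\TT$ which are not sparse.
Denote the resolvents at $E$ by $G_m$ and $G_m^\rf$, and put
\[
 K_m=G_m-G_m^\rf .
\]
Every $\psi\in\Ran K_m$ solves $(H^\rf_m-E)\psi=0$ in $Z_{m_*}$.

\smallskip
\emph{Step 2: Scattering by sparse impurities.}
The interval $J'$ contains no Landau level, since these belong to $\sigma(H_B+u)$.
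The kernel of $G_B=(H_B-E)^{-1}$ is a Gaussian times a phase and a Tricomi function of polynomial growth.
Thus
\begin{equation}\label{eq:Gauss}
 |G_B(x,y)|\le C\euler^{-c|x-y|^2}\qquad\text{for }|x-y|\ge1 .
\end{equation}
The resolvent kernel of $H_{B,L}$ is a sum of magnetic translates of $G_B$.
As $E\notin\sigma(H_B+u)$, the operator $\Gamma=\operatorname{sgn}u+|u|^{1/2}G_B|u|^{1/2}$ is invertible on $L^2(O)$; here $\operatorname{sgn}0=1$.

Sparse impurities have mutual distance at least $2s/5$.
By \eqref{eq:Gauss}, the corresponding Birman--Schwinger operator of any family of them is a direct sum of copies of $\Gamma$, up to an error of norm $O(\euler^{-cs^2})$.
So $\|G^\rf_m\|\le C$ for large $s$, and the Combes--Thomas estimate gives
\begin{equation}\label{eq:CT}
 \|\chi_ZG_m^\rf\chi_{Z'}\|\le C\euler^{-c\dist(Z,Z')}
\end{equation}
with constants independent of $s$ and $q$.

Fix $m\ge1$, assume that $a_{m+1},\dots,a_{m_*}$ have been chosen, and write $K=K_m$.
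Let $U_a$ be the potential of the $m$-th rings with shift $a$, and put
\[
 T_a=U_a(1+G_m^\rf U_a)^{-1},\qquad\Omega_a=1-G_m^\rf T_a .
\]
For the same reason as before,
\begin{equation}\label{eq:T}
 T_a=|U_a|^{1/2}\Big(\bigoplus\Gamma^{-1}+O(\euler^{-cs^2})\Big)|U_a|^{1/2}.
\end{equation}
We have $1+G_mU_a=(1+KT_a)(1+G_m^\rf U_a)$.
Hence the choice $a_m=a$ leads to
\begin{equation}\label{eq:K}
 K_{m-1}=\Omega_aK^a\Omega_a^*,\qquad K^a:=K(1+T_aK)^{-1}=K-KT_aK^a .
\end{equation}
The operators $T_a$ and $K^a$ are self-adjoint.

\smallskip
\emph{Step 3: A substitute for monotonicity.}
We claim that for a suitable $s$ there are a finite set $\cA$ of shifts and real numbers $c_a$ such that, with $W=(\sum_{a\in\cA}|U_a|)^{1/2}$,
\begin{equation}\label{eq:positive}
 \sum_{a\in\cA}c_a=0,\qquad\sum_{a\in\cA}c_a\langle\psi,T_a\psi\rangle\ge c\,\|W\psi\|^2\quad\text{for all }\psi\in\Ran K .
\end{equation}
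We assume that $u$ is positive on $O\setminus O_0$.
In the other case the same argument applies to $-T_a$.

The operator $\Gamma^{-1}-\operatorname{sgn}u$ is compact and depends continuously on $E$.
Hence there is a compact set $O_1$ with $O_0\subset O_1\subset O$ and $\Gamma^{-1}\ge\frac34-C\chi_{O_1}$ for all $E\in J'$.
Choose $\delta_1>0$ and $\theta\in C_c^\infty(O)$ with $\theta=1$ on the $\delta_1$-neighbourhood of $O_1$.
We also require that $u\ge c$ on some square of side $\delta_1$.
Let
\[
 \cA=\{a\in\delta_1\ZZ^2:|a|\le3s/5\},\qquad M_a=\int|U_a||\psi|^2 .
\]
Then $W\ge c$ on the frame $\big||x-z|-qms\big|\le s/2$ of every room.

Let $x_0$ be the unshifted position of an impurity of the $m$-th ring.
Since this ring is absent from $H^\rf_m$, we have $(H_B-E)\psi=0$ for $|x-x_0|<4s/5$.
Let $a,a'\in\cA$ with $|a-a'|\le\delta_1$.
Apply Lemma~\ref{lem:Carleman} with $\alpha=0$ to $\theta(\cdot-x_0-a')\psi$, and use that $u$ is bounded below near $\supp\nabla\theta$.
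This gives
\[
 \|\psi\|^2_{x_0+a+O_1}\le C\int|u(x-x_0-a')|\,|\psi(x)|^2\,dx .
\]
With \eqref{eq:T} we conclude that
\begin{equation}\label{eq:neighbour}
 \langle\psi,T_a\psi\rangle\ge\tfrac12M_a-C_1M_{a'},
\end{equation}
where $C_1\ge1$ does not depend on $s$.

Put $c_a=(32C_1)^{-|a|/\delta_1}$ for $a\ne0$, and $c_0=-\sum_{a\ne0}c_a$.
Then $|c_0|\le1$.
For $a\ne0$ use \eqref{eq:neighbour} with a neighbour $a'$ such that $|a'|=|a|-\delta_1$.
Every $a'$ occurs at most $8$ times, so
\[
 \sum_ac_a\langle\psi,T_a\psi\rangle\ge\frac14\sum_{a\ne0}c_aM_a-CM_0\ge\euler^{-Cs}\sum_{a\ne0}M_a-CM_0 .
\]
On the other hand, let $\theta_1$ be a cutoff function which drops from $1$ to $0$ at $|x-x_0|\approx s/4$.
Then $\theta_1\psi=G_B[H_B,\theta_1]\psi$, and $\sum_{a\neq0}|U_a|\ge c$ near $\supp\nabla\theta_1$.
So \eqref{eq:Gauss} gives $M_0\le C\euler^{-cs^2}\sum_{a\ne0}M_a$.
Since $\euler^{-cs^2}$ is much smaller than $\euler^{-Cs}$, we obtain \eqref{eq:positive} for large $s$.
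We now fix $s$.

\smallskip
\emph{Step 4: Each ring removes a fraction of the resonances.}
By \eqref{eq:T}, $T_a=WD_aW$ with $\|D_a\|\le C$.
Put $\hat K=WKW$ and $\hat K^a=WK^aW$.
For a small constant $\epsilon_1>0$ let
\[
 \cL=\Ran\chi_{(\epsilon_1,\infty)}(|\hat K|),\qquad\cL^a=\Ran\chi_{(1/\epsilon_1,\infty)}(|\hat K^a|),
\]
and let $P$ be the projection onto $\cL$.
Every $v\in\cL^a$ has the form $v=\hat K^ag$ with $\|g\|\le\epsilon_1\|v\|$.
By \eqref{eq:K},
\[
 v=\hat K(g-D_av),\qquad\text{hence}\qquad\|(1-P)v\|\le C\epsilon_1\|v\| .
\]
In particular, $P$ is injective on $\cL^a$.
We claim that
\begin{equation}\label{eq:fraction}
 \dim\cL^a\le(1-1/\#\cA)\dim\cL\qquad\text{for some }a\in\cA .
\end{equation}
Otherwise the codimensions of the spaces $P\cL^a$ in $\cL$ add up to less than $\dim\cL$, and these spaces have a common unit vector $e$.
Write $e=Pv_a$ with $v_a=\hat K^ag_a\in\cL^a$.
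Then for every $a$,
\[
 \langle e,(\hat K|_\cL)^{-1}e\rangle=\langle e,g_a-D_av_a\rangle=-\langle e,D_ae\rangle+O(\epsilon_1).
\]
The left side does not depend on $a$, so $\sum_ac_a\langle e,D_ae\rangle=O(\epsilon_1)$.
But $e=W\psi$ for some $\psi\in\Ran K$, and by \eqref{eq:positive} the sum is at least $c$.
This proves \eqref{eq:fraction} for small $\epsilon_1$, and we take $a_m=a$.

Next, let $\psi\in\Ran K$.
We cut $\psi$ off inside the frames on which $W\ge c$, and apply \eqref{eq:CT} to the commutator term and to $G_m^\rf T_a\psi$.
This gives
\[
 \|\Omega_a\psi\|_{Z_{m-1}}\le\eta\|W\psi\|,\qquad\eta=C\euler^{-c(q-2)s}.
\]
Since $\Ran K^a\subset\Ran K$, we have $\chi_{Z_{m-1}}\Omega_aK^a=SWK^a$ for an operator $S$ with $\|S\|\le\eta$.
By self-adjointness and \eqref{eq:K},
\[
 \chi_{Z_{m-1}}K_{m-1}\chi_{Z_{m-1}}=S\hat K^aS^* .
\]
Let $\epsilon=\epsilon_1/(\#\cA\,\|u\|_\infty)$ and fix $q$ so large that $\eta^2/\epsilon_1\le\epsilon$.
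Put $k_m=n(\chi_{Z_m}K_m\chi_{Z_m},\epsilon)$.
Then $\dim\cL\le k_m$ and $k_{m-1}\le\dim\cL^{a_m}$.
Therefore
\[
 k_{m-1}\le(1-1/\#\cA)\,k_m .
\]
By Lemma~\ref{lem:weight}(b) and \eqref{eq:HS}, $k_{m_*}\le C(w_0'+R^2)\le R^3$.
If $C_*$ is large, it follows that $k_0=0$, and so $\|\chi_{Z_0}G_0\chi_{Z_0}\|\le C$.
The set $Z_0$ is $C\ell$-dense in $Q$.
By Lemma~\ref{lem:count}, the weight of $V_*$ satisfies
\[
 w_*\le C(\log R)^4(w_0'+R^2).
\]

\smallskip
\emph{Step 5: The way back.}
Let $j+v_j$ be the position of the $j$-th impurity in $V_*$.
Let $V_\sigma$ be the potential with the positions $y_j=j+\sigma v_j$, $0\le\sigma\le1$.
We check that the impurities do not collide.

Put $h_\sigma(r)=(1-\sigma)r+\sigma h(r)$, $\rho(r)=h_\sigma(r)/r$ and $\Psi_\sigma(x)=\rho(|x|)x$.
For $r=|x|\le r'=|x'|$ we have
\[
 0\le(\rho(r)-\rho(r'))\,r'\le(\rho(r)-\min h_\sigma')(r'-r).
\]
Hence $|\Psi_\sigma(x)-\Psi_\sigma(x')|\ge\frac{1+\varrho}2|x-x'|$.
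The shifts do not change distances within a ring.
A point of a ring is shifted by at most $3\sigma s/5$, while its unshifted distance from all other points is at least $1+\sigma(s-1)$, and from other rings at least $q$ times as much.
It follows that
\[
 |y_i-y_j|\ge\tfrac{1+\varrho}2>\varrho\quad(i\ne j),\qquad|v_i-v_j|\le C|i-j|\le C|y_i-y_j| .
\]
Moreover $|y_j|\le\ell'$, and $v_j=0$ on the outermost layer of each room.

Consider the field which equals $v_j$ on $\Lambda_\varrho(y_j)$ and vanishes outside the rooms.
It is Lipschitz with a constant independent of $R$ and $\sigma$, and we extend it to $\TT$.
By Lemma~\ref{lem:det}, $\sigma\mapsto F(V_\sigma)$ is holomorphic and bounded by $1$ in a fixed neighbourhood of $[0,1]$, and $-\log|F(V_1)|\le C\ell^4(w_*+R^2)$.
By \eqref{eq:Cartan} there is $\sigma\in[0,t_0/\ell]$ with
\[
 -\log|F(V_\sigma)|\le C\ell^4\log\ell\,(w_*+R^2).
\]
As $|v_j|\le\ell$, the displacements $\sigma v_j$ belong to $\cT$.
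\qed

\subsection{Proof of Proposition~\ref{prop:config} for breathers}

All sites with $\Lambda_1(j)\subset Q^-$ are active, and $\ell=1$.
We use small constants $\kappa$, $\tau_1$ and $\tau$, chosen in this order, and we take $\cT=[\kappa\tau,\omega_+]$.
By Lemma~\ref{lem:det} it suffices to find $t\in\cT^\cS$ with weight at most $C(\log R)^2(w'_0+R^2)$.
The diamagnetic and Sobolev inequalities give, for $0<r\le1/4$,
\begin{equation}\label{eq:Sobolev}
 \|\psi\|^2_{\Lambda_{2r}(j)}\le Cr\big(\|\Pi\psi\|^2_{\Lambda_{1/2}(j)}+\|\psi\|^2_{\Lambda_{1/2}(j)}\big).
\end{equation}
Let $\mathfrak n(H)$ be the number of eigenvalues of $H$ below $E$.

\smallskip
\emph{Step 1: Two ordered sizes.}
Let $U'=\frac12\lambda c_u\chi_{\tau\mathfrak a}$.
We claim that $\mathfrak n$ does not increase if, at one site, we replace
\begin{equation}\label{eq:order}
 \lambda u_{\kappa\tau}+U'\ \text{ by }\ \lambda u_\tau,\qquad\text{or}\qquad\lambda u_{\kappa\tau}\ \text{ by }\ \lambda u_\tau-U'.
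\end{equation}
Take a subspace on which the form of $H-E$ is negative definite after the replacement.
In the disc of radius $3\tau$ around the site, substitute for each function the solution $\phi$ of $(H-E)\phi=0$ with the same boundary values.
For small $\tau$ the Dirichlet problem is coercive.
So this linear map does not increase the form, and it is therefore injective on the subspace.

After scaling by $\tau$, Lemma~\ref{lem:Carleman} with $\alpha=0$ and elliptic regularity give $|\phi|^2\le C\tau^{-2}\|\phi\|^2_{\tau\mathfrak a}$ on the support of $u_{\kappa\tau}$, provided that $2\kappa<r_1$.
Hence
\[
 \int(\lambda u_\tau-U'-\lambda u_{\kappa\tau})|\phi|^2\ge(c-C\kappa^2)\|\phi\|^2_{\tau\mathfrak a}\ge0
\]
for small $\kappa$, uniformly in $\tau$.
So the form before the replacement is also negative definite on the space of these $\phi$.
This proves the claim.

\smallskip
\emph{Step 2: A reference operator with a gap.}
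Let $V_1=\lambda\sum u_{\tau_1}(\cdot-j)$, summed over all sites with odd first coordinate.
We claim that for $V^\rf=0$ or for $V^\rf=V_1$ the resolvent $G^\rf=(H_{B,L}+V^\rf-E)^{-1}$ satisfies $\|G^\rf\|\le C$.

The first choice works unless $E$ is close to a Landau level $E_n$.
In that case let $P_n$ be the projection onto this level, and let $G^\perp$ be the resolvent of $H_{B,L}$ on the complement.
By \eqref{eq:Sobolev}, $\|V_1^{1/2}G^\perp V_1^{1/2}\|\le1/2$ if $\tau_1$ is small.
The Schur complement of $H_{B,L}+V_1-E$ on $\Ran P_n$ is
\[
 E_n-E+P_nV_1^{1/2}\big(1+V_1^{1/2}G^\perp V_1^{1/2}\big)^{-1}V_1^{1/2}P_n\ge E_n-E+\tfrac23P_nV_1P_n .
\]
Lemma~\ref{lem:ucp} with $Q=\TT$, at the energy $E_n$, gives $P_nV_1P_n\ge cP_n$; cf.~\cite[Section~3]{TV}.
So the second choice works for $|E-E_n|\le c/3$.

\smallskip
\emph{Step 3: The total spectral flow.}
Let $H^\circ$ have the potential $V^\rf$ on the active cells and the frozen potential elsewhere.
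Let $U=\lambda\|u\|_\infty\sum_{j\in\cS}\chi_{\Lambda_{2\tau}(j)}$.
We show that
\begin{equation}\label{eq:flow}
 \mathfrak n(H^\circ)-\mathfrak n(H^\circ+U)\le CR^{7/4}.
\end{equation}

We first prove that $X^\circ=\chi(H^\circ-E)^{-1}\chi$ satisfies $n(X^\circ,y)\le CR^{7/4}$ for a large constant $y$.
If $Q=\TT$, this is clear from Step~2.
Otherwise let $N=R^{3/4}$ and
\[
 \Sigma=\{x\in Q:\dist(x,\TT\setminus Q)\le4\},\qquad\rho(x)=\big(\euler^{-\dist(x,\Sigma)}-\euler^{-2N}\big)_+ .
\]
Tile $\TT$ by equal squares of side between $1$ and $2$.
At most $CRN$ tiles meet $\supp\rho$.
If $n(X^\circ,y)>C'(R^{5/2}/N+RN)$ with a large $C'$, there is a unit vector $v$ satisfying \eqref{eq:extension} whose extension $\psi$ has the following property.
On each of these tiles it is orthogonal to the Neumann eigenfunctions of $\Pi^2$ with eigenvalue at most $C_2$, where $C_2$ is a large constant.

Put $e=1/y+\euler^{-N}$.
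We have $|\nabla\rho|\le\rho+\euler^{-2N}$, and the right side varies by a bounded factor on each tile.
The orthogonality, and the equation for $\psi$ tested against $\rho^2\psi$, therefore give
\[
 \sqrt{C_2}\,\|\rho\psi\|\le C\|\rho\Pi\psi\|+Ce\le C\|\rho\psi\|+Ce .
\]
So $\|\psi\|_\Sigma\le Ce$ if $C_2$ is large.
In $Q\setminus\Sigma$ the potential of $H^\circ$ equals $V^\rf$.
Cutting $\psi$ off inside $\Sigma$ and applying $G^\rf$, we get $\|\psi\|_Q\le Ce$.
For large $y$ this contradicts $\|\psi\|_Q\ge1-1/y$.

Now let $K=(H^\circ-E)^{-1}-G^\rf$, so that $n(\chi K\chi,y+C)\le CR^{7/4}$.
The range of $K$ consists of functions which solve $(H^\circ-E)\psi=0$ in the active cells.
By \eqref{eq:Sobolev} and self-adjointness, $U^{1/2}KU^{1/2}=S\chi K\chi S^*$ with $\|S\|^2\le C\tau$.
Also $\|U^{1/2}G^\rf U^{1/2}\|\le C\tau$.
For small $\tau$ it follows that $n(U^{1/2}(H^\circ-E)^{-1}U^{1/2},1/2)\le CR^{7/4}$.
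The Birman--Schwinger principle gives \eqref{eq:flow}.

\smallskip
\emph{Step 4: Switching the sites in turn.}
Choose $k\in\NN$ with $R^{8/9}\le2^k<2R^{8/9}$.
We enumerate $(\ZZ/2^k\ZZ)^2$ by $0\le i<4^k$ in van der Corput order: the base $4$ digits of $i$, read from the highest, are the pairs of binary digits of the class, read from the lowest.
Then every interval of $2\cdot4^{k-m}$ consecutive indices contains a full residue class modulo $2^m$.

For $0\le i\le4^k$ we define a configuration in $\cT^\cS$, with operator $H_i$, as follows.
Active sites which carry an impurity of $V^\rf$ get the parameter $\tau_1$.
Active sites $j\in2\ZZ^2$ for which the class of $j/2$ has index less than $i$ get the parameter $\tau$.
All other active sites get $\kappa\tau$.
By Step~1, $\mathfrak n(H_i)$ is non-increasing in $i$.
Since $H^\circ\le H_i\le H^\circ+U$, its total decrease is at most $CR^{7/4}$.
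Averaging over the middle half of the indices, we find one index $i$ such that
\[
 d_m:=\mathfrak n(H_{i-2\cdot4^{k-m}})-\mathfrak n(H_{i+2\cdot4^{k-m}})\le Ck\,4^{-m}R^{7/4}\qquad\text{for all }3\le m\le k .
\]
In particular $d_k=0$, because $16/9>7/4$.

Let $Z_+$ be the union of the annuli $j+\tau\mathfrak a$ over the sites switched in the $2\cdot4^{k-m}$ steps before $i$.
Define $Z_-$ in the same way from the steps after $i$.
Both sets are $C2^m$-dense in $Q$.
With $c'=\lambda c_u/2$, \eqref{eq:order} gives
\[
 \mathfrak n(H_i-c'\chi_{Z_+})-\mathfrak n(H_i+c'\chi_{Z_-})\le d_m .
\]
By the Birman--Schwinger principle, $\pm\chi_{Z_\pm}(H_i-E)^{-1}\chi_{Z_\pm}$ has at most $d_m$ eigenvalues above $1/c'$.
Given $N$ larger than a constant, take the largest $m\le k$ with $(C2^m)^2\le N$.
Then $d_m\le R^2/N$.
Lemma~\ref{lem:count} shows that $H_i$ has weight at most $C(\log R)^2(w_0'+R^2)$.
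\qed

\section{Proof of Theorem~\ref{thm:Wegner}}\label{sec:proof}

We first prove an a priori bound on the local resolvent, uniformly in the volume.

\begin{theorem}\label{thm:apriori}
Let $L\ge L_0$ and let $Q_1\subset\TT$ be a square of side $2$.
For almost every $E\in J'$, the weight of $H^\omega_{B,L}$ satisfies
\[
 \PP\big(w(Q_1)>y\big)\le C\exp(-y^{1/160})\qquad\text{for all }y>0 .
\]
\end{theorem}

\begin{proof}
We use finitely many squares $Q_R$ concentric with $Q_1$.
By Fubini's theorem, almost every $E$ is almost surely generic for all of them and not an eigenvalue of $H^\omega_{B,L}$.
Fix such an $E$.
Condition on the frozen variables, and apply Proposition~\ref{prop:config}, Lemma~\ref{lem:Cartan} and Lemma~\ref{lem:weight}(c).
For $Q=Q_R$ with large $R$, and for $p\ge C\log R$, we obtain
\begin{equation}\label{eq:step}
 \PP\big(w'\le\tfrac12R^{5/2}\ \text{ and }\ w>(\log R)^Cp^3(w'+R^2)\big)\le\euler^{-p}.
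\end{equation}
Call the radius $R$ \emph{bad} if $w'\le\frac12R^{5/2}$ and $w>R^{1/20}(w'+R^2)$.
By \eqref{eq:step}, this has probability at most $\exp(-R^{1/70})$.

Given $R$, define $R_0=R/2$ and $R_{i+1}=R_i+R_i^{9/10}$, as long as $R_{i+1}\le R$.
There are at least $R^{1/10}/3$ such steps.
Assume that $w(Q_R)\le R^{9/4}$ and that no $R_i$ is bad.
Put $w_i=w(Q_{R_i})$ and $M=R^{1/20}$.
All increments are at most $R^{9/4}\le\frac12R_i^{5/2}$, so $w_i\le M(w_{i+1}-w_i+R^2)$.
Adding $Mw_i$ to both sides, we find
\[
 w_i-MR^2\le\frac M{M+1}\,(w_{i+1}-MR^2).
\]
Iteration gives
\[
 w(Q_{R/2})\le MR^2+R^{9/4}\exp(-cR^{1/20})\le(R/2)^{9/4}.
\]

For $R=L$ we have $Q=\TT$ and $w'=0$.
Hence $w(Q_L)\le L^{9/4}$ unless $L$ is bad.
By induction and a union bound,
\[
 \PP\big(w(Q_R)>R^{9/4}\big)\le C\exp(-cR^{1/70})
\]
for all large $R$ of the form $2^{-k}L$, $k\ge0$.
Since $w(Q_1)\le w(Q_R)$ and $\frac49\cdot\frac1{70}>\frac1{160}$, this proves the claim for $y\le L^{9/4}$.
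For larger $y$ use \eqref{eq:step} with $R=L$ and $p=y^{1/30}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Wegner}]
Write $H=H^\omega_{B,L}$.
We may assume that $I=[E-\eta,E+\eta]$.
Tile $\TT$ by equal squares of side between $1$ and $2$.
Let $e_1,\dots,e_n$ be orthonormal Neumann eigenfunctions of $\Pi^2$ on the single tiles, comprising all eigenvalues below a large constant.
Then $n\le CL^2$.
A normalized eigenfunction $\phi$ of $H$ with eigenvalue in $J$ satisfies $\|\Pi\phi\|\le C$, and hence $\sum_k|\langle e_k,\phi\rangle|^2\ge1/2$.
Therefore
\begin{equation}\label{eq:trace}
 \Tr\chi_I(H)\le2\sum_{k=1}^n\langle e_k,\chi_I(H)e_k\rangle .
\end{equation}

Fix $k$ and let $m(z)=\langle e_k,(H-z)^{-1}e_k\rangle$.
Then
\[
 \langle e_k,\chi_I(H)e_k\rangle\le\min\{1,2\eta|m(E+i\eta)|\}.
\]
A Herglotz function is outer, so
\[
 \log_+|m(E+i\eta)|\le\frac1\pi\int_\RR\frac{\eta\,\log_+|m(E')|}{(E'-E)^2+\eta^2}\,dE' .
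\]
By Boole's identity $|\{|m|>y\}|=2/y$, the energies $E'\notin J'$ contribute at most $C$.
For $E'\in J'$ we have $\log_+|m(E')|\le w(Q_1)$, where $Q_1$ contains the tile of $e_k$ and the weight is taken at $E'$.
Theorem~\ref{thm:apriori} and Minkowski's inequality show that the $L^p(\PP)$ norm of $\log_+|m(E+i\eta)|$ is at most $Cp^{160}$ for all $p\ge1$.
By Markov's inequality,
\[
 \PP\big(|m(E+i\eta)|>\eta^{-1/2}\big)\le C\exp(-c\lvert\log\eta\rvert^{1/160}).
\]
So each term in \eqref{eq:trace} has expectation at most $2\eta^{1/2}+C\exp(-c\lvert\log\eta\rvert^{1/160})$, and the theorem follows.
\end{proof}

\begin{remark}
We close with three questions which the proof leaves open.

We do not know whether the IDS is H\"older continuous in this generality.
That would follow from an exponential tail in Theorem~\ref{thm:apriori}.

In the displacement model, the energies in $\sigma(H_B+\lambda u)$ are excluded because sparse arrays of impurities must have a gap at $E$.
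At an isolated eigenvalue one could try to use pairs of impurities as building blocks instead.

Finally, the magnetic field is essential for \eqref{eq:positive}, where the Gaussian gain $\euler^{-cs^2}$ beats the loss $\euler^{Cs}$.
For $B=0$ a different argument is needed at this point.
\end{remark}

\end{document}
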